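# A short proof of almost formality for quasi-Sasakian and quasi-Vaisman manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti-Montano, De Nicola, Marrero and Yudin proved that compact quasi-Sasakian and quasi-Vaisman manifolds are almost formal, and they classified almost formal nilmanifolds. We give short proofs of both theorems at full strength. The first reduces to the acyclicity of one complex, which holds because that complex has a null-homotopic automorphism. No theorem about foliations or formality is quoted. For the second, we show that the algebra of left-invariant forms embeds in the model and read off the Lie bracket.

## 1. Statements

The manifold $M$ is always compact, connected and without boundary, and $\Omega(M)$ is its real de Rham algebra. A *model* of $M$ is a commutative differential graded algebra (CDGA) joined to $\Omega(M)$ by a chain of quasi-isomorphisms. We write
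$$A[y]=A\otimes\textstyle\bigwedge(y_1,\dots,y_s),\qquad \deg y_j=1.$$

Following [CDMY], $M$ is *almost formal of index $l$* if it has a model $A[y]$ with a single generator $y$ such that
$$A^0=\mathbb R,\qquad d|_A=0,\qquad dy=z\in A^2,\qquad z^l\neq0=z^{l+1}.$$

Our conventions are $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$ and
$$N_\varphi(X,Y)=\varphi^2[X,Y]+[\varphi X,\varphi Y]-\varphi[\varphi X,Y]-\varphi[X,\varphi Y].$$

A **quasi-Sasakian** structure on $M^{2n+1}$ consists of a metric $g$, a unit vector field $\xi$ with dual form $\eta$, and an endomorphism $\varphi$ that kills $\xi$ and is an orthogonal complex structure on $\xi^\perp$. One requires that $N_\varphi+d\eta\otimes\xi=0$ and that $\omega=g(\cdot,\varphi\,\cdot)$ be closed. The structure is Sasakian if $d\eta=\omega$. For a quasi-Sasakian structure we put
$$s=1,\qquad \xi_1=\xi,\qquad \eta_1=\eta.$$

A **quasi-Vaisman** structure on $M^{2n+2}$ consists of a Hermitian structure $(J,g)$ and a closed 1-form $\theta$ whose dual $U$ is a unit Killing field with $\mathcal L_UJ=0$. One requires that $dF=d\eta\wedge\theta$, where $F=g(\cdot,J\cdot)$ and $\eta=-\theta\circ J$. Vaisman structures, scaled so that the Lee form has unit length, are those with $F=d\eta+\eta\wedge\theta$ [DO, Ch. 4]. For a quasi-Vaisman structure we put
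$$s=2,\qquad (\xi_1,\xi_2)=(U,JU),\qquad(\eta_1,\eta_2)=(\theta,\eta).$$

A form is *horizontal* if it is killed by every $\iota_{\xi_j}$, *invariant* if it is killed by every $\mathcal L_{\xi_j}$, and *basic* if it is both. Let $B$ be the algebra of basic forms, $Z\subset B$ the subalgebra of closed ones, and $H_B=Z/dB$. The *index* of the structure is the largest $l$ with $[d\eta]^l\neq0$ in $H_B$.

**Theorem A** ([CDMY, Theorems 3.5 and 4.8]). *A compact quasi-Sasakian or quasi-Vaisman manifold has the model*
$$H_B[y],\qquad d|_{H_B}=0,\qquad dy_j=[d\eta_j].$$
*In particular it is almost formal, with the same index as its structure.*

Let $H(1,l)$ be the Heisenberg group of dimension $2l+1$, with $H(1,0)=\mathbb R$. Let $G$ be a simply connected nilpotent Lie group of dimension $m$, with Lie algebra $\mathfrak g$ and a lattice $\Gamma$.

**Theorem B** ([CDMY, Theorem 5.3]). *The nilmanifold $\Gamma\backslash G$ is almost formal of index $l$ if and only if $G\cong H(1,l)\times\mathbb R^{m-2l-1}$.*

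**Corollary C** ([CDMY, 5.6–5.9]). *Let $m=2n+1$ (respectively $m=2n+2$). Then $\Gamma\backslash G$ has a quasi-Sasakian (respectively quasi-Vaisman) structure of index $l$ if and only if $G\cong H(1,l)\times\mathbb R^{m-2l-1}$. It has a Sasakian (respectively Vaisman) structure if and only if this holds with $l=n$.*

The structures in Corollary C are not assumed to be left-invariant.

## 2. Earlier proofs, and what is new

**Earlier work.** The Kähler prototypes are the formality theorem of Deligne, Griffiths, Morgan and Sullivan [DGMS] and Hasegawa's theorem that formal nilmanifolds are tori [Ha]. Tievsky [T] proved Theorem A for Sasakian manifolds. Sasakian nilmanifolds were classified in [CDMY0], and Vaisman nilmanifolds by Bazzoni [Ba].

The proof of Theorem A in [CDMY] develops algebraic connections and the Chevalley model. It then quotes three substantial results:

- the Cordero–Wolak theorem that $B\otimes\mathbb C$ is formal [CW];
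- Sullivan's descent of formality from $\mathbb C$ to $\mathbb R$;
- a theorem of Greub, Halperin and Vanstone that carries Hirsch extensions along chains of quasi-isomorphisms.

The shortest earlier route I know is that of Ishida and Kasuya [IK, §4], for a class of complex manifolds that includes the Vaisman manifolds. They average over a torus, prove that the foliation is homologically oriented, and quote the basic $\partial\bar\partial$-lemma from El Kacimi-Alaoui's theory of transversely elliptic operators [EK]. They then extend the diagram of [DGMS] by a spectral sequence argument. Ornea and Verbitsky [OV] later simplified transverse Hodge theory for Sasakian and Vaisman manifolds.

The proof of Theorem B in [CDMY] first shows that $A$ vanishes in degrees at least $m$. It then treats $z=0$ and $z\ne0$ separately and determines the first Betti number by dimension counts.

**What is new.** The contribution lies in the proofs.

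1. Theorem A is reduced to the acyclicity of $(dB,d^c)$. We prove this directly, by showing that $dd^*$ is an automorphism of that complex and is null-homotopic. We need no theory of Riemannian foliations, no homological orientability, no comparison of Laplacians and no decomposition of harmonic forms into types.
2. The equivalence is given by two explicit real maps $\Omega(M)\leftarrow Z[y]\to H_B[y]$. The second sends a closed form to its class. No descent or transfer theorem is needed.
3. In Theorem B, a quasi-isomorphism out of $\bigwedge\mathfrak g^*$ is injective in every degree. This gives the bracket and the index at once, with no vanishing result, Betti numbers or case distinction.

**Borrowed ideas.** The two maps in item 2 are the diagram of [DGMS], as extended in [T, IK], conjugated by the Weil operator. Lemma 2 below is a form of the $dd^c$-lemma, and solving $dd^c$ by means of $\Lambda$ is a familiar device (see for example [P, Lemma 3.1]). Adding squares of Lie derivatives to make a transverse Laplacian elliptic goes back to El Kacimi-Alaoui and Hector [EH]; see [GNT] for the Sasakian case. The use of the volume form in Theorem B comes from [Ha], and [CDMY, Lemma 5.4] uses it to obtain injectivity in degree one.

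## 3. The classical facts used

Theorem A uses (E) and (K). Theorem B uses (N) and (S).

**(E) Elliptic decomposition** [W, Theorem IV.4.12]. Let $P$ be a formally self-adjoint elliptic operator on a Euclidean vector bundle over a compact Riemannian manifold. Every smooth section $b$ is uniquely of the form $b=h+Pc$ with $h,c$ smooth, $Ph=0$ and $c\perp\ker P$.

By uniqueness, any isometric symmetry of $P$ that fixes $b$ also fixes $h$ and $c$. For the ordinary Laplacian, (E) gives the Hodge theorem: each de Rham class has a unique harmonic representative, and each exact form has a unique coexact primitive.

**(K) One Kähler identity** [Hu, Proposition 3.1.12]. On a Kähler manifold, not necessarily compact, let $W$ act on $(p,q)$-forms by $i^{p-q}$. Put $d^c=W^{-1}dW=i(\bar\partial-\partial)$, so that $dd^c=-d^cd$. Let $\Lambda$ be the adjoint of multiplication by $g(J\cdot,\cdot)$. Then
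$$d^*=\Lambda d^c-d^c\Lambda .$$

**(N) Nomizu's theorem** [N]. The inclusion $\bigwedge\mathfrak g^*\subset\Omega(\Gamma\backslash G)$ of the left-invariant forms is a quasi-isomorphism.

**(S) Sullivan's lifting lemma** [FHT, Proposition 12.9]. A morphism out of a Sullivan algebra lifts, up to homotopy, through any quasi-isomorphism. Since $\mathfrak g$ is nilpotent, $\bigwedge\mathfrak g^*$ is a Sullivan algebra. Hence any chain of quasi-isomorphisms joining it to a CDGA $C$ yields a quasi-isomorphism $\bigwedge\mathfrak g^*\to C$.

## 4. The common geometry

In the quasi-Vaisman case put $V=JU$ and $\varphi=J-\theta\otimes V+\eta\otimes U$. In both cases the $\xi_j$ are then orthonormal, with dual forms $\eta_j$. The endomorphism $\varphi$ kills them and is an orthogonal complex structure on their orthogonal complement. Put $\omega=g(\cdot,\varphi\,\cdot)$, and let $E\subset TM\otimes\mathbb C$ be the $i$-eigenbundle of $\varphi$.

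The proof of Theorem A works for any $s$ and uses only the following three properties.

- **(a)** The $\xi_j$ commute, and they preserve $\varphi$ and every $\eta_k$.
- **(b)** $d\omega=0$.
- **(c)** $E$ is involutive.

*Quasi-Sasakian case.* Property (b) is part of the definition. On the pair $(\xi,Y)$, the equation $N_\varphi+d\eta\otimes\xi=0$ reads
$$\varphi(\mathcal L_\xi\varphi)Y=d\eta(\xi,Y)\,\xi .$$
The two sides are orthogonal, so both vanish. Thus $\varphi\circ\mathcal L_\xi\varphi=0$ and $\mathcal L_\xi\eta=0$. Differentiating $\eta\circ\varphi=0$ now gives $\eta\circ\mathcal L_\xi\varphi=0$. Hence $\mathcal L_\xi\varphi=0$, which proves (a). On sections $X,Y$ of $E$, the same equation reads $-2([X,Y]+i\varphi[X,Y])=0$, which proves (c).

*Quasi-Vaisman case.* The equation $N_J(U,\cdot)=0$ says that $\mathcal L_VJ=J\mathcal L_UJ$, so $\mathcal L_VJ=0$. Also $[U,V]=(\mathcal L_UJ)U=0$. Both fields preserve $\theta$, because $\theta$ is closed and $\theta(U)$, $\theta(V)$ are constant. They therefore preserve $\eta$ and $\varphi$, which proves (a). Since $F=\omega+\eta\wedge\theta$, the equation $dF=d\eta\wedge\theta$ is (b). Finally, $E=T^{1,0}M\cap\ker\theta$ is an intersection of involutive distributions, which proves (c).

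**The local picture.** By (b) and Cartan's formula, the $\xi_j$ preserve $\omega$. Hence they preserve $g=\omega(\varphi\,\cdot,\cdot)+\sum\eta_j^2$.

Cover $M$ by charts $N\times Q$, with $Q\subset\mathbb R^s$ a cube, in which $\xi_j=\partial/\partial t_j$. By invariance, $\varphi$ and $\omega$ descend to an almost Hermitian structure on $N$. Its $(1,0)$-fields lift to sections of $E$, so it is integrable by (c), and it is Kähler by (b).

In such a chart, horizontal forms are forms on $N$ depending on the parameter $t$, and basic forms are those independent of $t$. Moreover
$$\eta_j=dt_j+a_j,\qquad g=g_N+\sum\eta_j^2,\qquad \mathrm{vol}_M=\mathrm{vol}_N\,dt_1\cdots dt_s, \tag{1}$$
where the $a_j$ are 1-forms on $N$.

The operators $W$, $d^c$ and $\Lambda$ of $N$ are determined by $\varphi$ and $g$, so they act globally on $B$. Explicitly,
$$(Wb)(X_1,\dots,X_k)=b(\varphi X_1,\dots,\varphi X_k).$$
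Thus $W$ is a real algebra automorphism of $B$, and $W^2=(-1)^k$ in degree $k$.

By (1), $d\eta_j$ is basic. By (c), $d\eta_j(X,Y)=-\eta_j([X,Y])=0$ for sections $X,Y$ of $E$. So the real form $d\eta_j$ has type $(1,1)$, and
$$d\eta_j\in Z,\qquad W d\eta_j=d\eta_j. \tag{2}$$

## 5. Proof of Theorem A

On horizontal forms consider $d_h=d-\sum\eta_j\wedge\mathcal L_{\xi_j}$ and its formal adjoint $\delta$. By (1), in a chart,
$$d_h=d_N-\sum (a_j\wedge)\,\partial_{t_j},\qquad \delta=d_N^*+\sum(a_j\wedge)^*\,\partial_{t_j}.$$
Hence both operators preserve $B$. On $B$ we have $d_h=d$ and $\delta=d_N^*$, so (K) gives
$$\delta=\Lambda d^c-d^c\Lambda\quad\text{on }B. \tag{3}$$

**Lemma 1.** *The map $d\delta\colon dB\to dB$ is bijective.*

*Proof.* Let $u=db$ with $b\in B$, and suppose $d\delta u=0$. Then $\|\delta u\|^2=(d\delta u,u)=0$, so $\|u\|^2=(\delta u,b)=0$. This proves injectivity.

For surjectivity, consider on all horizontal forms the formally self-adjoint operator
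$$P=d_h\delta+\delta d_h-\sum\mathcal L_{\xi_j}^2 .$$
At a covector $\zeta$ with horizontal part $\zeta_h$, its principal symbol is $|\zeta_h|^2+\sum\zeta(\xi_j)^2=|\zeta|^2$. So $P$ is elliptic. It commutes with the isometric flows of the $\xi_j$, and on $B$ it equals $d\delta+\delta d$.

By (E), every $b\in B$ is therefore $h+Pc$ with $h,c\in B$ and $Ph=0$. From $0=(Ph,h)=\|dh\|^2+\|\delta h\|^2$ we get $dh=0$. Hence $db=dPc=d\delta(dc)$. ∎

**Lemma 2.** *The complex $(dB,d^c)$ is acyclic, and $d^cZ\subset dB$.*

*Proof.* The operators $d^c$ and $d\Lambda$ preserve $dB$. By (3),
$$d\delta=(d\Lambda)\,d^c+d^c\,(d\Lambda).$$
So $d\delta$ is a null-homotopic chain map of $(dB,d^c)$. By Lemma 1 it is also an isomorphism. Hence the complex is acyclic.

Let $u\in Z$ be homogeneous. Then $d^cWu=\pm W^{-1}du=0$, so $dWu$ is a cocycle of $(dB,d^c)$. Write $dWu=d^cv$ with $v\in dB$. Then
$$d^cu=W^{-1}d^cv=W^{-2}dWv=\pm\, dWv\in dB.\qquad∎$$

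*Proof of Theorem A.* **Step 1.** The inclusion $\Omega_{\rm inv}\subset\Omega(M)$ of the invariant forms is a quasi-isomorphism. Indeed, the flows of the $\xi_j$ are isometries homotopic to the identity. They therefore fix the harmonic representative of every class, which gives surjectivity in cohomology. They also fix the coexact primitive of every invariant exact form, which gives injectivity.

**Step 2.** Every form is uniquely a sum $\sum_I b_I\wedge\eta_I$, where the $b_I$ are horizontal and the $\eta_I$ are the ordered products of distinct $\eta_j$. It is invariant exactly when all the $b_I$ are basic. So
$$\Psi\colon B[y]\to\Omega_{\rm inv},\qquad \Psi(b\,y_I)=Wb\wedge\eta_I,$$
is an isomorphism of graded algebras. Give $B[y]$ the differential $D=\Psi^{-1}d\Psi$. By (2),
$$Db=d^cb\quad(b\in B),\qquad Dy_j=d\eta_j .$$

**Step 3.** The operator $d^c$ preserves the algebra $Z$ and its ideal $dB$, and $d\eta_j\in Z$. So $Z[y]$ is a sub-CDGA of $B[y]$, and $(dB)[y]$ is a differential ideal of $Z[y]$.

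Filter the two complexes
$$(dB)[y]\qquad\text{and}\qquad B[y]/Z[y]$$
by the number of factors $y_j$. These filtrations are finite. Their successive quotients are sums of shifted copies of $(dB,d^c)$ and of $(B/Z,d^c)$ respectively. The map $d$ identifies $(B/Z,d^c)$ with a shift of $(dB,-d^c)$. By Lemma 2, both complexes are therefore acyclic.

It follows that the inclusion $Z[y]\subset B[y]$ and the projection $\pi\colon Z[y]\to Z[y]/(dB)[y]=H_B[y]$ are quasi-isomorphisms. With Steps 1 and 2, we obtain quasi-isomorphisms of CDGAs
$$\Omega(M)\ \xleftarrow{\ \Psi\ }\ (Z[y],D)\ \xrightarrow{\ \pi\ }\ H_B[y].$$
The differential induced on $H_B[y]$ sends $y_j$ to $[d\eta_j]$. It vanishes on $H_B$ because $d^cZ\subset dB$. This is the asserted model.

For almost formality, take $z=[d\eta]$. In the quasi-Sasakian case take $A=H_B$. In the quasi-Vaisman case take $A=H_B\otimes\bigwedge(y_1)$, noting that $dy_1=[d\theta]=0$. ∎

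## 6. Proof of Theorem B

Let $A[y]=A\oplus Ay$, with $dy=z$, be an almost formal model of index $l$ for $\Gamma\backslash G$. By (N) and (S) there is a quasi-isomorphism
$$\psi\colon\textstyle\bigwedge\mathfrak g^*\to A[y].$$

*The map $\psi$ is injective.* Every nonzero homogeneous element of $\bigwedge\mathfrak g^*$ divides the volume form. So a nonzero kernel would contain the volume form. This is impossible, because its cohomology class is nonzero by Stokes' theorem.

Since $A^0=\mathbb R$, we can define $\xi\in\mathfrak g$ by
$$\psi(\beta)\in A^1+\beta(\xi)\,y\qquad(\beta\in\mathfrak g^*).$$

*The vector $\xi$ is nonzero.* Otherwise the image of $\psi$ would lie in $A$. All coboundaries lie in $A$ too. The class of the cocycle $z^ly\notin A$ would then not be in the image of $H(\psi)$.

Choose $\alpha\in\mathfrak g^*$ with $\alpha(\xi)=1$, and put $\sigma=d\alpha$. We have $\psi(d\beta)=\beta(\xi)z$ for all $\beta\in\mathfrak g^*$, and in particular $\psi(\sigma)=z$. Injectivity gives
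$$d\beta=\beta(\xi)\,\sigma,\qquad \sigma^l\ne0=\sigma^{l+1}.$$
Equivalently,
$$[X,Y]=-\sigma(X,Y)\,\xi,\qquad \operatorname{rank}\sigma=2l .$$

Since $\operatorname{ad}_X$ is nilpotent, its eigenvalue $-\sigma(X,\xi)$ on $\xi$ is zero. Thus $\xi\in\ker\sigma$. Take a basis of $\ker\sigma$ containing $\xi$, and a symplectic basis $p_1,q_1,\dots,p_l,q_l$ for $-\sigma$ on a complement. Up to antisymmetry, the only nonzero brackets of basis vectors are
$$[p_j,q_j]=\xi\qquad(1\le j\le l). \tag{4}$$
Hence $G\cong H(1,l)\times\mathbb R^{m-2l-1}$.

Conversely, suppose that $\mathfrak g$ has a basis with brackets (4). In the dual basis, let $y$ be dual to $\xi$, and let $A$ be the exterior algebra on the other elements, which are closed. Then $\bigwedge\mathfrak g^*=A[y]$ with $dy=-\sum_{j\le l}p_j^*\wedge q_j^*$. By (N), this is an almost formal model of index $l$. ∎

## 7. Proof of Corollary C

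By Theorems A and B, a structure of index $l$ forces $G\cong H(1,l)\times\mathbb R^{m-2l-1}$.

For the converse we use the standard left-invariant examples, as in [CDMY]. Take a basis $p_1,q_1,\dots,p_n,q_n,\xi$ of $\mathfrak g$, with one more vector $U$ if $m$ is even, whose only nonzero brackets are (4). Declare it orthonormal, and let $\eta,\theta$ be dual to $\xi,U$. Put
$$\varphi p_j=q_j,\qquad \varphi q_j=-p_j,\qquad\varphi\xi=\varphi U=0.$$
Then
$$\omega=-\sum_{j\le n}p_j^*\wedge q_j^*,\qquad d\eta=-\sum_{j\le l}p_j^*\wedge q_j^*,\qquad d\omega=0.$$

Suppose $m$ is odd. Since $\varphi$ kills all brackets,
$$N_\varphi(X,Y)=[\varphi X,\varphi Y]=[X,Y]=-d\eta(X,Y)\,\xi.$$
So the structure is quasi-Sasakian.

Suppose $m$ is even, and put $J=\varphi+\theta\otimes\xi-\eta\otimes U$. Then $[JX,JY]=[X,Y]$, which implies $N_J=0$. The field $U$ is central, so it preserves $g$ and $J$. Also $d\theta=0$, $\eta=-\theta\circ J$ and $dF=d(\omega+\eta\wedge\theta)=d\eta\wedge\theta$. So the structure is quasi-Vaisman.

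These structures descend to $\Gamma\backslash G$. Their index is $l$ by the first sentence of the proof, because $G$ determines $l$: its centre has codimension $2l$. When $l=n$ we have $d\eta=\omega$, so they are Sasakian or Vaisman.

Finally, every Sasakian or Vaisman structure has $d\eta=\omega$, and this forces its index to be $n$. Otherwise $\omega^n=d\gamma$ with $\gamma$ basic. Each $\gamma\wedge d\eta_j$ vanishes, being horizontal of degree $2n+1$. The volume form
$$\omega^n\wedge\eta_1\wedge\dots\wedge\eta_s=d(\gamma\wedge\eta_1\wedge\dots\wedge\eta_s)$$
would then be exact, contradicting Stokes' theorem. ∎
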